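\documentclass{article}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}{\refstepcounter{punct}\thepunct.\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\sm{\smallskip}
\def\ov{\overline}
\def\wh{\widehat}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\GC{\Gamma^{\C}}
\def\BC{B^{\C}}
\def\dx{\,d^\times\!}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\epsilon{\varepsilon}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}

\begin{document}

\begin{center}
\Large\bf
The complex de Branges--Wilson integral\\
and the Joukowski map
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
We give a short proof of Neretin's beta-integral over $\Z\times\R$. It uses
the ordinary Plancherel formula on $\C^\times$ and Euler's beta integral over
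$\C$. The Mellin transform turns Neretin's integral into a Dirichlet integral,
and the substitution $w=y+1/y$ splits the latter into three Euler integrals.}

\section{The statement}

{\bf\punct Gamma and beta functions of the complex field.}
A symbol $a|a'$ always means a pair of complex numbers with $a-a'\in\Z$. Put
$$
z^{a|a'}:=|z|^{a+a'}\Bigl(\frac z{|z|}\Bigr)^{a-a'},\qquad
\GC(a|a'):=i^{a-a'}\frac{\Gamma(a)}{\Gamma(1-a')},\qquad
\gamma(a):=\GC(a|a).
$$
The functional equations of Euler's $\Gamma$ give
\begin{equation}
\begin{gathered}
\GC(a|a')=\GC(a'|a),\qquad \GC(a+1|a')=ia\,\GC(a|a'),\\
\GC(a|a')\,\GC(1-a|1-a')=(-1)^{a-a'}.
\end{gathered}
\label{eq:rules}
\end{equation}
Let $d^2t$ be the Lebesgue measure on $\C$. The only integral evaluation that
we quote is Euler's beta integral over $\C$ (see \cite{GGV}, \cite{GGR}):
\begin{equation}
\BC(a|a',b|b'):=\frac1\pi\int_\C t^{a-1|a'-1}(1-t)^{b-1|b'-1}\,d^2t
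=\frac{\GC(a|a')\,\GC(b|b')}{\GC(a+b|a'+b')}.
\label{eq:beta}
\end{equation}
It holds, with absolute convergence, if $\Re(a+a')$ and $\Re(b+b')$ are
positive and their sum is less than $2$.

\sm

{\bf\punct The statement.}
For $k\in\Z$, $s\in\R$ we write
\begin{gather*}
\lambda=\tfrac12(k+is),\qquad \lambda'=\tfrac12(-k+is)=-\ov\lambda,\\
W_a(k,s):=\GC(a+\lambda|a+\lambda')\,\GC(a-\lambda|a-\lambda').
\end{gather*}
By the first of the rules (\ref{eq:rules}), the second factor equals
$\GC\bigl(a+\frac{k-is}2\big|a+\frac{-k-is}2\bigr)$. Hence
\begin{equation}
W_a(k,s)=(-1)^k\,
\frac{\Gamma(a+\lambda)}{\Gamma(1-a+\lambda)}\cdot
\frac{\Gamma(a+\ov\lambda)}{\Gamma(1-a+\ov\lambda)}.
\label{eq:W}
\end{equation}

\begin{theorem}[Neretin \cite{Ner}]
\label{th:main}
Let $\Re a_\alpha>0$ for $\alpha=1,\dots,4$, and $\Re\sum a_\alpha<1$. Then
\begin{equation}
\frac1{8\pi}\sum_{k=-\infty}^\infty\int_{-\infty}^\infty
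(k^2+s^2)\prod_{\alpha=1}^4W_{a_\alpha}(k,s)\,ds
=\frac{\prod_{1\le\alpha<\beta\le4}\gamma(a_\alpha+a_\beta)}
{\gamma(a_1+a_2+a_3+a_4)},
\label{eq:main}
\end{equation}
and the left-hand side converges absolutely.
\end{theorem}

For real $a$ we have $W_a=(-1)^k|\GC(a+\lambda|a+\lambda')|^2$. So for real
parameters the integrand is
$\bigl|(k+is)\prod_\alpha\GC(a_\alpha+\lambda|a_\alpha+\lambda')\bigr|^2$, and
(\ref{eq:main}) covers both forms of Theorem 1.1 of \cite{Ner}.

\sm

{\sc Remark.} The arXiv text of \cite{Ner} has the factor $1/(4\pi^2)$ in
place of $1/(8\pi)$. This is an error of normalization. The value $1/(8\pi)$
agrees with \cite{DMV2}, \cite{DM}, and we check it independently in
Subsect.~\ref{ss:constant}. \hfill$\boxtimes$

\sm

{\bf\punct Earlier proofs.}
Formula (\ref{eq:main}) is the version over $\C$ of the integral of de Branges
\cite{dB} and Wilson \cite{Wil}. Neretin \cite{Ner} obtains it from the
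unitarity of an index transform whose kernel is a hypergeometric function of
the complex field. This unitarity is a spectral theorem of Molchanov and Neretin
\cite{MN}.

Derkachov, Manashov, and Valinevich \cite{DMV2} found a multi-dimensional
identity containing (\ref{eq:main}). Their derivation relies on the
completeness of eigenfunctions of $\mathrm{SL}(2,\C)$ spin chains. Derkachov
and Manashov \cite{DM} then gave a direct proof. They close the contour and
factor the double series of residues into products of hypergeometric series.
They sum these by a theorem of Gustafson (in one variable, by Dougall's
formula), and add up the results by a trigonometric identity. Sarkissian and
Spiridonov \cite{SS} derived a six-parameter integral of the same type as a
limit of the hyperbolic beta integral; a special case had appeared in Kels
\cite{Kel}.

The proof below needs no hypergeometric functions, summation theorems,
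residues, or limit transitions. Apart from (\ref{eq:beta}), it uses Stirling's
formula and the Plancherel formula for Fourier series and Fourier integrals.

\sm

{\bf\punct The idea and the plan of the paper.}
The weight $k^2+s^2$ is the symbol of the Laplacian on the cylinder
$\C^\times$. Therefore the left-hand side of (\ref{eq:main}) is a Dirichlet
integral $\int\partial f_1\,\ov{\partial f_2}\,d^2y$. The functions $f_1$,
$f_2$ turn out to be superpositions of powers $|y+y^{-1}-u|^{-2p}$. A Dirichlet
integral is conformally invariant, so we can take $y+y^{-1}$ as a new variable,
and only Euler integrals remain.

Section 2 contains the proof. In Section 3 we check the constant and indicate
the origin of the ingredients.

\section{Calculation}

{\bf\punct Reduction to real parameters.}

\begin{lemma}
\label{l:conv}
In the domain $\Re a_\alpha>0$, $\Re\sum a_\alpha<1$, the left-hand side of
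{\rm(\ref{eq:main})} converges absolutely, and both sides are holomorphic.
\end{lemma}

{\sc Proof.} Since $W_a(-k,-s)=W_a(k,s)$, we may assume $k\ge0$. Then
(\ref{eq:W}) is holomorphic for $\Re a>0$. By Stirling's formula,
$\Gamma(z+a)/\Gamma(z+1-a)\sim z^{2a-1}$ as $z\to\infty$, $\Re z\ge0$, locally
uniformly in $a$. So the integrand is
$O\bigl((1+|\lambda|)^{4\Re\sum a_\alpha-6}\bigr)$ locally uniformly in the
parameters, and the exponent is less than $-2$. On the right-hand side all
arguments of $\gamma$ lie in the strip $0<\Re a<1$, where $\gamma(a)$ has
neither poles nor zeros. \hfill$\square$

\sm

The domain is convex. By the uniqueness theorem, it suffices to prove
(\ref{eq:main}) on the following open subset of $\R^4$:
\begin{equation}
a_\alpha>0,\qquad p:=a_1+a_2<\tfrac12,\qquad q:=a_3+a_4<\tfrac12.
\label{eq:small}
\end{equation}

{\bf\punct The Mellin transform.}
We equip $\C^\times$ with the Haar measure $d^\times\!z:=d^2z/(\pi|z|^2)$.
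For $f,g\in L^1=L^1(\C^\times,d^\times\!z)$ set
$$
\wh f(k,s):=\int f(z)\,z^{\lambda|\lambda'}\dx z,\qquad
(f*g)(z):=\int f(t)\,g(z/t)\dx t.
$$
For $z=e^{\tau+i\theta}$ we have $z^{\lambda|\lambda'}=e^{is\tau+ik\theta}$ and
$d^\times\!z=d\tau\,d\theta/\pi$, so this is the usual Fourier transform on a
cylinder. Thus $\wh{f*g}=\wh f\,\wh g$. If $\wh f$, $\wh g$ are square
integrable, then so are $f$, $g$, and
\begin{equation}
\frac1{4\pi}\sum_k\int\wh f\;\ov{\wh g}\,ds=\int f\,\ov g\dx z.
\label{eq:plancherel}
\end{equation}
The substitutions $t=y/x$ and $z=y^2$ give, respectively,
\begin{equation}
(f*g)(y^2)=\int f(y/x)\,g(xy)\dx x,\qquad
\int f(y^2)\dx y=\frac12\int f(z)\dx z.
\label{eq:square}
\end{equation}

Let $D=D_z:=z\,\partial/\partial z$, where $\partial/\partial z$ is the
Wirtinger derivative. We always apply it pointwise, away from singularities.
Define
$$
h_{a,b}(z):=|z|^{2a}\,|1-z|^{-2a-2b}.
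$$

\begin{lemma}
\label{l:mellin}
Let $a,b>0$.

{\rm a)} If $a+b<1$, then $h_{a,b}\in L^1$ and
$$
\wh{h_{a,b}}(k,s)=(-1)^k\,
\frac{\GC(a+\lambda|a+\lambda')\,\GC(b-\lambda|b-\lambda')}{\gamma(a+b)}.
$$

{\rm b)} If $a+b<\frac12$, then $Dh_{a,b}\in L^1$ and
$\wh{Dh_{a,b}}=-\lambda\,\wh{h_{a,b}}$.
\end{lemma}

{\sc Proof.} Put $c=a+b$ and $h=h_{a,b}$. By definition,
$\wh h=\BC(a+\lambda|a+\lambda',\,1-c|1-c)$, so a) follows from (\ref{eq:beta})
and the last rule in (\ref{eq:rules}).

Next, $Dh=ah+c\,\frac z{1-z}\,h$. For $c<\frac12$ the transform of
$\frac z{1-z}\,h$ is the absolutely convergent integral
$$
\BC(a+\lambda+1|a+\lambda',\,-c|1-c)=-\frac{a+\lambda}c\;\wh h,
$$
where we used (\ref{eq:beta}) and the second rule in (\ref{eq:rules}). This
proves b). \hfill$\square$

\sm

{\bf\punct The Joukowski map.}
Let $J(y):=y+y^{-1}$. Since
$$
(1-y/x)(1-xy)=y\bigl(J(y)-J(x)\bigr),
$$
for $a+b=c+d$ we have
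\begin{equation}
h_{a,b}(y/x)\,h_{c,d}(xy)=|x|^{2(c-a)}\,|y|^{2(a-d)}\,|J(y)-J(x)|^{-2(a+b)}.
\label{eq:factor}
\end{equation}

\begin{lemma}
\label{l:chain}
Let $0<p,q<\frac12$, and let $u\ne v$ be complex numbers. Then
$$
\int D_y|J(y)-u|^{-2p}\cdot\ov{D_y|J(y)-v|^{-2q}}\dx y
=\frac{2\,\gamma(p+q)}{\gamma(p)\,\gamma(q)}\,|u-v|^{-2p-2q}.
$$
The integral of the absolute value of the integrand is $C\,|u-v|^{-2p-2q}$,
where $C<\infty$ depends only on $p$, $q$.
\end{lemma}

{\sc Proof.} We have
$D_y|J(y)-u|^{-2p}=-p\,yJ'(y)\,(J(y)-u)^{-p-1|-p}$. The map $w=J(y)$ is
two-to-one, and its real Jacobian is $|J'(y)|^2$. So the integral equals
$$
\frac{2pq}\pi\int_\C(w-u)^{-p-1|-p}\,(w-v)^{-q|-q-1}\,d^2w.
$$
Substituting $w=u+(v-u)t$, we get
$$
-2pq\,|u-v|^{-2p-2q}\,\BC(-p|1-p,\;1-q|-q).
$$
This beta integral converges absolutely, and the same substitutions give the
second claim. By (\ref{eq:rules}),
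$$
\GC(-p|1-p)=\frac i{p\,\gamma(p)},\quad
\GC(1-q|-q)=\frac i{q\,\gamma(q)},\quad
\gamma(1-p-q)=\frac1{\gamma(p+q)},
$$
and (\ref{eq:beta}) gives the first claim. \hfill$\square$

\sm

{\bf\punct Proof of Theorem \ref{th:main}.}
For $a,b>0$ with $a+b<\frac12$, consider the function
$$
G_{a,b}:=(Dh_{a,b})*h_{b,a}+h_{a,b}*(Dh_{b,a}).
$$
By Lemma \ref{l:mellin}, it lies in $L^1$ and
\begin{equation}
\wh{G_{a,b}}=-2\lambda\,\wh{h_{a,b}}\,\wh{h_{b,a}}
=-(k+is)\,\frac{W_a\,W_b}{\gamma(a+b)^2}.
\label{eq:Ghat}
\end{equation}
The product $W_aW_b$ is real. Lemma \ref{l:conv} with the parameters
$(a,b,a,b)$ shows that (\ref{eq:Ghat}) is square integrable. On the other hand,
(\ref{eq:square}), the Leibniz rule, and (\ref{eq:factor}) give, for almost
all~$y$,
\begin{equation}
\begin{split}
G_{a,b}(y^2)&=\int D_y\bigl[h_{a,b}(y/x)\,h_{b,a}(xy)\bigr]\dx x\\
&=\int|x|^{2(b-a)}\,D_y|J(y)-J(x)|^{-2(a+b)}\dx x.
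\end{split}
\label{eq:G}
\end{equation}

Now assume (\ref{eq:small}), and denote the left-hand side of (\ref{eq:main})
by $I$. By (\ref{eq:Ghat}), (\ref{eq:plancherel}), and (\ref{eq:square}),
$$
\frac I{\gamma(p)^2\gamma(q)^2}
=\frac12\int G_{a_1,a_2}(z)\,\ov{G_{a_3,a_4}(z)}\dx z
=\int G_{a_1,a_2}(y^2)\,\ov{G_{a_3,a_4}(y^2)}\dx y.
$$
We insert (\ref{eq:G}) for both factors, with integration variables $x$ and
$\xi$, and integrate in $y$ first. Lemma \ref{l:chain} with $u=J(x)$,
$v=J(\xi)$ gives
\begin{equation}
I=2\,\gamma(p)\,\gamma(q)\,\gamma(p+q)\cdot K,
\label{eq:IK}
\end{equation}
where
$$
K:=\iint|x|^{2(a_2-a_1)}\,|\xi|^{2(a_4-a_3)}\,
|J(\xi)-J(x)|^{-2(p+q)}\dx x\dx\xi.
$$
By (\ref{eq:factor}), the integrand of $K$ is
$h_{a_1+a_4,\,a_2+a_3}(\xi/x)\;h_{a_2+a_4,\,a_1+a_3}(x\xi)$. So by
(\ref{eq:square}) and Lemma \ref{l:mellin}.a with $k=s=0$,
\begin{align*}
2K&=\int h_{a_1+a_4,\,a_2+a_3}(z)\dx z\cdot\int h_{a_2+a_4,\,a_1+a_3}(z)\dx z\\
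&=\frac{\gamma(a_1+a_4)\,\gamma(a_2+a_3)}{\gamma(p+q)}\cdot
\frac{\gamma(a_2+a_4)\,\gamma(a_1+a_3)}{\gamma(p+q)}.
\end{align*}
In particular, $K$ is finite. By the second claim of Lemma \ref{l:chain}, the
triple integral in $x$, $\xi$, $y$ converges absolutely, which justifies the
change of the order of integration. Substituting the value of $K$ into
(\ref{eq:IK}), we obtain (\ref{eq:main}). \hfill$\square$

\section{Final remarks}

{\bf\punct A check of the constant.\label{ss:constant}}
Fix $a_3,a_4>0$ with $a_3+a_4<1$, and let $a_1=a_2=\epsilon\to+0$. The
right-hand side of (\ref{eq:main}) is asymptotic to
$\gamma(a_3)^2\gamma(a_4)^2/(2\epsilon)$. On the left, only the region $k=0$,
$|s|\le1$ gives an unbounded contribution. In this region
$$
W_\epsilon(0,s)=\frac{1+O(\epsilon+|s|)}{\epsilon^2+s^2/4}.
$$
Also $W_a(0,0)=\gamma(a)^2$. So the sum of integrals is asymptotic to
$$
\gamma(a_3)^2\gamma(a_4)^2\int_{-\infty}^\infty
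\frac{s^2\,ds}{(\epsilon^2+s^2/4)^2}
=\frac{4\pi}\epsilon\,\gamma(a_3)^2\gamma(a_4)^2.
$$
Hence the factor in front of it must be $1/(8\pi)$.

\sm

{\bf\punct Origin of the ingredients.}
The general scheme, a Plancherel formula with an Euler integral on the other
side, is that of \cite{Ner}. For the classical de Branges--Wilson integral it
goes back to Koornwinder \cite{Koo2}. Koornwinder \cite{Koo1} also factored the
Jacobi transform into a Fourier transform and fractional integrals in variables
of the type $\cosh t$. Formula (\ref{eq:G}) is a fractional integral of a
similar kind.

Lemma \ref{l:mellin}.a is a standard form of (\ref{eq:beta}), see \cite{Ner},
\cite{BSS}. The Mellin transform was used in \cite{DMV1} to relate Euler
integrals over $\C$ to a complex analog of the second Barnes lemma. In the
variable $w$, Lemma \ref{l:chain} is the composition formula for Riesz
potentials, called the chain relation in the literature on spin chains. For
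semigroups of fractional integrals related to the Askey--Wilson operator, see
\cite{IZZ}.

What we add is the reading of (\ref{eq:main}) as a Dirichlet integral, together
with the double use of the factorization (\ref{eq:factor}). We know of no
earlier source for this argument. It depends on the weight $k^2+s^2$ being a
polynomial, unlike the classical weight $|\Gamma(2is)|^{-2}$. We do not treat
the multi-dimensional and six-parameter integrals of \cite{DM}, \cite{SS}.

\begin{thebibliography}{99}

\bibitem{BSS} Belousov N.~M., Sarkissian G.~A., Spiridonov V.~P.,
{\it Complex binomial theorem and pentagon identities.} arXiv:2412.07562.

\bibitem{dB} de Branges L., {\it Tensor product spaces.}
J. Math. Anal. Appl. 38 (1972), 109--148.

\bibitem{DM} Derkachov S.~\'E., Manashov A.~N.,
{\it On complex gamma-function integrals.} SIGMA 16 (2020), 003;
arXiv:1908.01530.

\bibitem{DMV1} Derkachov S.~\'E., Manashov A.~N., Valinevich P.~A.,
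{\it Gustafson integrals for $SL(2,\C)$ spin magnet.} J. Phys. A 50 (2017),
294007; arXiv:1612.00727.

\bibitem{DMV2} Derkachov S.~\'E., Manashov A.~N., Valinevich P.~A.,
{\it $\mathrm{SL}(2,\C)$ Gustafson integrals.} SIGMA 14 (2018), 030;
arXiv:1711.07822.

\bibitem{GGR} Gelfand I.~M., Graev M.~I., Retakh V.~S.,
{\it Hypergeometric functions over an arbitrary field.}
Russian Math. Surveys 59 (2004), 831--905.

\bibitem{GGV} Gelfand I.~M., Graev M.~I., Vilenkin N.~Ya.,
{\it Generalized functions. Vol.~5.} Academic Press, 1966.

\bibitem{IZZ} Ismail M.~E.~H., Zhang R., Zhou K.,
{\it $q$-Fractional Askey--Wilson integrals and related semigroups of
operators.} arXiv:2012.07549.

\bibitem{Kel} Kels A.~P., {\it A new solution of the star-triangle relation.}
J. Phys. A 47 (2014), 055203.

\bibitem{Koo1} Koornwinder T.~H.,
{\it A new proof of a Paley--Wiener type theorem for the Jacobi transform.}
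Ark. Mat. 13 (1975), 145--159.

\bibitem{Koo2} Koornwinder T.~H.,
{\it Special orthogonal polynomial systems mapped onto each other by the
Fourier--Jacobi transform.} Lecture Notes in Math. 1171, Springer, 1985,
174--183.

\bibitem{MN} Molchanov V.~F., Neretin Yu.~A.,
{\it A pair of commuting hypergeometric operators on the complex plane and
bispectrality.} J. Spectr. Theory 11 (2021), 509--586.

\bibitem{Ner} Neretin Yu.~A.,
{\it An analog of the Dougall formula and of the de Branges--Wilson integral.}
Ramanujan J. 54 (2021), 93--106; arXiv:1812.07341.

\bibitem{SS} Sarkissian G.~A., Spiridonov V.~P.,
{\it The endless beta integrals.} SIGMA 16 (2020), 074; arXiv:2005.01059.

\bibitem{Wil} Wilson J.~A., {\it Some hypergeometric orthogonal polynomials.}
SIAM J. Math. Anal. 11 (1980), 690--701.

\end{thebibliography}

\end{document}
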